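\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\Sg}{\Sigma}
\newcommand{\x}{\times}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Separating twists and connected sums]{Separating Dehn twists and
connected sums along surfaces of genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two simply connected four-manifolds whose connected sums along a
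surface of genus $2$, glued by elements of the Torelli group, are all
homeomorphic, while the diffeomorphism type of the sum determines the Magnus
matrix of the gluing. In particular the powers of any separating Dehn twist
give pairwise distinct smooth structures, which answers a question of Mu\~noz.
\end{abstract}

\maketitle

\section{Introduction}

The question we consider is whether the connected sum of two four-manifolds
along a surface depends on anything more than the action of the gluing map on
homology. Mu\~noz~\cite[Corollary 12]{Mu} deduced from his gluing formula in
genus $2$ that, for summands with $b_1=0$ and $b^+$ odd, the number and the
coefficients of the Donaldson basic classes do not. He expected that the
diffeomorphism type does, asked for examples (if possible, detected by the
polynomial invariants), and proposed Dehn twists along separating curves as the
gluings to try.

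We show that these twists do change the smooth structure. The way in which this
can be seen depends on the parity of $b^+$ of the summands. When both are even,
there are simply connected examples in which the sum remembers a whole linear
representation of the Torelli group, with non-solvable image. When both are
odd, the Donaldson polynomials never change, but the smooth structure still
can.

The gauge theory we use is not new. It is the link surgery formula of Fintushel
and Stern~\cite{FS1}, in the generality of \cite{MeT,McT,Ta2}, together with
their rim surgery~\cite{FS2} and their idea of computing in a finite
cover~\cite{FS3}. The relation between Magnus representations and Alexander
invariants is also classical (see \cite{Bi,Mo,Sa}). It is well known that the
topological manifolds below have infinitely many smooth structures. Our point
is that such structures arise from two fixed pieces by homologically trivial
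regluings of $\Sg\x S^1$, and that a large part of the regluing can be read off
from the result. For a comparable phenomenon, with an infinite cyclic group
regluing a contractible piece, see Gompf~\cite{Go2}.

Throughout, $\Sg$ is a closed oriented surface of genus $2$, $H=H_1(\Sg;\ZZ)$,
and $\cI$ is the Torelli group, formed by the mapping classes acting trivially
on $H$. A separating curve means an essential separating simple closed curve
$c\subset\Sg$. The Dehn twists $t_c$ along these curves generate
$\cI$~\cite{Po}.

\begin{defn}
As in~\cite{Mu}, a pair $(X_1,\Sg_1)$ is {\bf permissible} if $X_1$ is a closed
oriented smooth four-manifold and $\Sg_1\subset X_1$ is a surface of genus $2$
and square zero whose homology class is non-zero modulo $2$. We write $X_1^o$
for the complement of an open tubular neighbourhood of $\Sg_1$. Given two such
pairs we fix trivialisations $\partial X_1^o=-\partial X_2^o=\Sg\x S^1$, and for
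a mapping class $\phi$ we let
$$X(\phi)=X_1^o\cup_{\phi\x\id}X_2^o$$
be the {\bf connected sum along $\Sg$} with gluing
$\phi\x\id:\partial X_2^o\to\partial X_1^o$.
\end{defn}

For a free abelian group $G$ of finite rank, let $\QQ(G)$ be the field of
fractions of $\ZZ[G]$. The homology of $\Sg$ with twisted coefficients in
$\QQ(H)$ vanishes in degrees $0$ and $2$, so $V=H_1(\Sg;\QQ(H))$ has dimension
$2$. A lift of $\phi\in\cI$ to the universal abelian cover acts linearly on $V$,
and two lifts differ by a scalar in $H$. Hence at most one lift has determinant
$1$. The proof of proposition~\ref{prop:magnus} shows that $t_c$ has such a
lift, and so every $\phi\in\cI$ has one.

\begin{defn}
The {\bf Magnus representation} $r:\cI\to SL(V)$ sends $\phi$ to the action of
its lift of determinant $1$.
\end{defn}

Let $G$ contain $H$ as a direct summand. Denote by $\nu$ the discrete valuation
on $\QQ(G)$ given by the order of vanishing at the trivial character, so that
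$\nu(g-1)=1$ for every non-trivial $g\in G$. Let $\cO$ be its valuation ring,
$\fm$ the maximal ideal, and $\cL$ the image of $H_1(\Sg;\cO)$ in
$V\otimes\QQ(G)$. This is a free $\cO$-module of rank $2$.

\begin{prop}\label{prop:magnus}
\begin{enumerate}
\item For every separating curve $c$, $r(t_c)$ is a non-trivial transvection.
\item $(r(\phi)-1)\cL\subset\fm^2\cL$ for every $\phi\in\cI$.
\item There are separating curves $c$, $d$ such that $r(t_c)$ and $r(t_d)$
freely generate a free group.
\end{enumerate}
\end{prop}

\begin{proof}
For a based loop $g$ let $\hat g$ be the chain given by its lift, so that
$\widehat{gh}=\hat g+g\hat h$. Then
\begin{equation}\label{eqn:comm}
\widehat{[g,h]}=(1-h)\hat g+(g-1)\hat h .
\end{equation}
Choose standard generators $a_1,b_1,a_2,b_2$ of $\pi_1(\Sg)$ with
$c=[a_1,b_1]$, and put $c'=[a_2,b_2]$. Their lifts are a basis of the cellular
$1$-chains, and the boundaries are the multiples of $\hat c+\hat c'$. In
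particular $\hat c\neq0$ in $V$. The twist fixes $a_1,b_1$ and conjugates
$a_2,b_2$ by $c^{\pm1}$. So it sends $\hat g$ to $\hat g\pm(1-g)\hat c$ for
$g=a_2,b_2$, and acts on chains as $v\mapsto v+\lambda(v)\hat c$ for a linear
form $\lambda$. We have $\lambda(\hat c)=\lambda(\hat c')=0$, whereas on the
cycle $(a_2-1)\hat a_1-(a_1-1)\hat a_2$ the value of $\lambda$ is
$\pm(a_1-1)(a_2-1)$. This gives (1). The coefficients of $\lambda$ and of
$\hat c$ lie in $\fm$, so (2) holds for $t_c^{\pm1}$, and hence for all $\phi$.

For (3), let $d$ bound a punctured torus whose homology is spanned by
$a_1+a_2$ and $b_1$. Write $\alpha_i,\beta_i$ for the linear terms of
$a_i-1$, $b_i-1$ at the trivial character. By~\eqref{eqn:comm}, the linear terms
of $\hat c$, $\hat c'$ and $\pm\hat d$ are
$$\alpha_1\hat b_1-\beta_1\hat a_1,\qquad \alpha_2\hat b_2-\beta_2\hat a_2,\qquad
(\alpha_1+\alpha_2)\hat b_1-\beta_1(\hat a_1+\hat a_2).$$
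They are linearly independent, so $\hat c,\hat d$ is a basis of $V$. After
rescaling it, the two transvections are
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$ with $s\neq0$. The
trace of their product is $2+s$, so $\nu(s)>0$ by (2). Thus $s$ is not constant,
and is transcendental over $\QQ$. A relation between the two matrices would then
hold also for $s=4$, where they are well known to generate a free group.
\end{proof}

We can now state the results. Let $E(n)$ be the simply connected elliptic
surface without multiple fibres and with Euler characteristic $12n$.

\begin{thm}\label{thm:main1}
There are permissible pairs $(X_1,\Sg_1)$ and $(X_2,\Sg_2)$, with $X_1^o$ and
$X_2^o$ simply connected, such that for all $\phi,\psi\in\cI$:
\begin{enumerate}
\item $X(\phi)$ is irreducible and homeomorphic to $E(33)$;
\item if $X(\phi)$ is diffeomorphic to $X(\psi)$, then $r(\phi)=r(\psi)$.
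\end{enumerate}
\end{thm}

\begin{rem}
Here $b^+(X_1)=22$ and $b^+(X_2)=40$ are even, although $b^+(X(\phi))=65$ is
odd. This case is outside~\cite{Mu}, where $b^+-b_1$ is taken to be odd and only
the even part of the Floer homology of $\Sg\x S^1$ is kept. We compute the
Seiberg--Witten invariants of $X(\phi)$ in \eqref{eqn:alex} and \eqref{eqn:SW}.
All basic classes are orthogonal to $\Sg$, and for $\phi=t_c^n$ their
coefficients are unbounded in $n$. So the Seiberg--Witten analogues of
\cite[Corollaries 11 and 12]{Mu} are false without the parity assumption.
\end{rem}

For odd $b^+$, it is suggested in~\cite{Mu} that the intersection numbers of the
basic classes might tell the sums apart. They do not.

\begin{prop}\label{prop:odd}
Let $(X_i,\Sg_i)$ be permissible, with $b_1(X_i)=0$ and $b^+(X_i)$ odd, and let
$\phi\in\cI$. There is an isometry from $H_2(X(\id);\ZZ)/\mathrm{torsion}$ to
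$H_2(X(\phi);\ZZ)/\mathrm{torsion}$ which takes the Donaldson series
$\DD^w_{X(\id)}$ to $\pm\DD^{w'}_{X(\phi)}$, for suitable classes $w$, $w'$ which
are odd on $\Sg$.
\end{prop}

\begin{thm}\label{thm:main2}
Let $c$ be a separating curve. There are permissible pairs $(X_i,\Sg_i)$, with
$b_1(X_i)=0$ and $b^+(X_i)$ odd, such that the manifolds $X(t_c^n)$, $n\in\ZZ$,
are symplectic, have fundamental group $\ZZ/3$ and are all homeomorphic, but
each diffeomorphism type occurs for only finitely many $n$.
\end{thm}

\begin{rem}
Three things are not settled here. We have no simply connected version of
theorem~\ref{thm:main2}. We do not compute the Donaldson series of the manifolds
of theorem~\ref{thm:main1}; Witten's conjecture predicts that they carry the
same information as~\eqref{eqn:SW}. Finally, we do not determine the kernel of
$r$. The corresponding representation for a surface with one boundary component
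is not faithful~\cite{Su}.
\end{rem}

\section{Applications}

In this section $X_1$ and $X_2$ are the manifolds of theorem~\ref{thm:main1}.
The first consequence is that one pair of summands works for all separating
curves at once.

\begin{cor}
For every separating curve $c$, the manifolds $X(t_c^n)$, $n\in\ZZ$, are simply
connected, homeomorphic and pairwise non-diffeomorphic.
\end{cor}

\begin{proof}
A non-trivial transvection has infinite order.
\end{proof}

One might hope to recover the sum from the action of the gluing on some
nilpotent quotient of $\pi_1(\Sg)$ larger than $H$. This fails too.

\begin{cor}
There is a free subgroup of rank $2$ in $\cI$ whose elements give pairwise
non-diffeomorphic sums. For every $k$, the gluings which induce the trivial
outer automorphism of the $k$-step nilpotent quotient of $\pi_1(\Sg)$ give
infinitely many smooth structures.
\end{cor}

\begin{proof}
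By proposition~\ref{prop:magnus}(3), $r$ is injective on a free subgroup of rank
$2$. The $k$-th term of the lower central series of this subgroup is infinite.
It lies in the $k$-th term of the lower central series of $\cI$, which acts
trivially on the $k$-step nilpotent quotient.
\end{proof}

\begin{cor}
For every $\phi\in\cI$, the map $\phi\x\id$ of $\partial X_1^o$ extends to a
homeomorphism of $X_1^o$. If $r(\phi)\neq1$, it does not extend to a
diffeomorphism.
\end{cor}

\begin{proof}
A smooth extension would give $X(\phi)\cong X(\id)$, and hence $r(\phi)=1$. For
the first claim we use Boyer's theorem~\cite{Bo}: a homeomorphism of the
connected boundary of a compact simply connected four-manifold extends provided
that it is compatible with an isometry of the intersection form and, if the
manifold is spin, preserves the induced spin structure. Now $\phi\x\id$ acts
trivially on homology, so it is compatible with the identity. It also preserves
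all spin structures, since those of $\Sg$ correspond to quadratic forms on
$H/2H$.
\end{proof}

\section{Gluing theory}

Let $X$ be a closed oriented smooth four-manifold with $H_1(X;\ZZ)=0$ and
$b^+>1$. By Poincar\'e duality we write its Seiberg--Witten invariant as a
finite sum
$$\SW_X=\sum_K SW_X(K)\,e^K\in\ZZ[H_2(X;\ZZ)].$$
Up to sign, it is preserved by orientation preserving diffeomorphisms and by
$K\mapsto-K$. The symbol $\doteq$ means equality up to sign and multiplication
by an element of the group. We write $E(n)^o$ for the exterior of a regular
fibre in $E(n)$. It is simply connected, with Euler characteristic $12n$ and
signature $-8n$.

\begin{prop}\label{prop:SW}
Let $X$ be as above.
\begin{enumerate}
\item {\rm (\cite{FS1,MeT,McT,Ta2})} Let $M$ be a compact connected oriented
three-manifold bounded by tori $T_1,\dots,T_k$, $k\geq2$, with $H_1(M;\ZZ)$
torsion-free and with Alexander polynomial $\Delta_M=\sum a_g\,g$. Let
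$f_j\subset T_j$ be essential simple closed curves. Suppose that $X$ is obtained
from $M\x S^1$ by gluing $E(n_j)^o$ to $T_j\x S^1$ so that a fibre goes to
$f_j\x S^1$. Put $\iota(g)=[g\x S^1]\in H_2(X;\ZZ)$. Then
$$\SW_X\doteq\Big(\sum a_g\,e^{2\iota(g)}\Big)
\prod_j\big(e^{\iota(f_j)}-e^{-\iota(f_j)}\big)^{n_j-1}.$$
\item {\rm (\cite{FS1,Ta2})} If $T\subset X$ is a torus of square zero with
$[T]\neq0$, knot surgery along $T$ with the trefoil multiplies $\SW_X$ by
$e^{2T}-1+e^{-2T}$.
\item {\rm (\cite{Ta1})} If $X$ is symplectic, then $\SW_X\neq0$.
\end{enumerate}
\end{prop}

We shall apply (1) to three-manifolds which are split by $\Sg$. Let $P$ be a
pair of pants with boundary curves $x_1,x_2,x_3$. We regard $\Sg$ as the
boundary of the handlebody $P\x[-1,1]$, so that it consists of
$P_\pm=P\x\{\pm1\}$ and three annuli. Push the curves $x_j\x\{0\}$ slightly into
the handlebody, and let $N$ be the exterior of the resulting link. Equivalently,
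$N$ is $P\x[-1,1]$ with a copy of $T^2\x[0,1]$ attached along each annulus
$x_j\x[-1,1]$. Then $\partial N=\Sg\sqcup T_1\sqcup T_2\sqcup T_3$ and
\begin{equation}\label{eqn:pi}
\pi_1(N)=\langle x_j,m_j\ (j=1,2,3)\mid x_1x_2x_3=1,\ [x_j,m_j]=1\rangle .
\end{equation}
Here $x_j$ and $m_j$ generate $\pi_1(T_j)$. The meridian $m_j$ goes from $P_+$ to
$P_-$ across the $j$-th annulus of $\Sg$, and returns vertically through
$P\x[-1,1]$. So $H$ embeds in $H_1(N;\ZZ)\cong\ZZ^5$ as the span of the $x_j$ and
the differences $m_i-m_j$.

Let $N'$ be a second copy of $N$, with the opposite orientation, with boundary
tori $T'_j$ and meridians $m'_j$. For $\phi\in\cI$ put
$M(\phi)=N\cup_\phi N'$, where $\phi$ maps $\Sg\subset\partial N'$ to
$\Sg\subset\partial N$. The group
$$G=H_1(M(\phi);\ZZ)=H\oplus\ZZ m_3\oplus\ZZ m'_3\cong\ZZ^6$$
does not depend on $\phi$. The class $z=m'_j-m_j$ does not depend on $j$. In the
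group ring we write $u=m_3$ and $u'=m'_3$. These are independent variables over
$\QQ(H)$.

In the rest of this section homology has coefficients in $\QQ(G)$. As $x_j\neq0$
in $G$, the annuli and the copies of $T^2\x[0,1]$ above are acyclic. So $\Sg$ and
$N$ have homology only in degree $1$, where
$$H_1(\Sg)=H_1(P_+)\oplus H_1(P_-),\qquad H_1(N)=H_1(P).$$
The space $H_1(P)$ has dimension $1$, and is spanned by the class $p$ of the loop
$[x_1,x_2]$. Take the base point in $P_+$ and join it to $P_-$ across the third
annulus. The two copies $p_+,p_-$ of $p$ are then a basis of $V$, and the
inclusion in $N$ sends $v$ to $\ell(v)\,p$, where
$$\ell(p_+)=1,\qquad\ell(p_-)=u.$$
For $N'$ we have a linear form $\ell'$ with $u'$ in place of $u$. Its kernel is
spanned by $q=p_--u'p_+$. If $(r_{ij})$ is the matrix of $r(\phi)$ in the basis
$p_+,p_-$, we put
\begin{equation}\label{eqn:D}
D_\phi=\ell\big(r(\phi)q\big)=r_{12}+r_{22}\,u-r_{11}\,u'-r_{21}\,uu' .
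\end{equation}
This is non-zero, and its coefficients display the four entries of $r(\phi)$
separately. In particular $D_{\id}=u-u'$.

\begin{lem}\label{lem:alex}
The Alexander polynomial of $M(\phi)$ is
\begin{equation}\label{eqn:alex}
\Delta_{M(\phi)}\doteq(x_1-1)(x_2-1)(x_3-1)\,D_\phi .
\end{equation}
\end{lem}

\begin{proof}
Choose the lifts of $N$ and $N'$ so that they are glued by the lift of $\phi$ of
determinant $1$. The Mayer--Vietoris map
$H_1(\Sg)\to H_1(N)\oplus H_1(N')$ is, up to signs,
$v\mapsto(\ell(r(\phi)v),\ell'(v))$. In the basis $p_+,q$ its determinant is
$\pm D_\phi$, so $M(\phi)$ is acyclic. For a three-manifold with toral boundary
and $b_1\geq2$, the Alexander polynomial is the Reidemeister torsion $\tau$ over
$\QQ(G)$~\cite{Tu}. The multiplicativity of torsion~\cite[Theorem 3.2]{Mi} gives
$$\tau(M(\phi))\doteq\tau(N)\,\tau(N')\,\tau(\Sg)^{-1}D_\phi .$$
The first three factors are computed with the fixed bases of homology above, and
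do not depend on $\phi$. Hence it is enough to prove~\eqref{eqn:alex} for
$\phi=\id$.

The manifold $M(\id)$ is the double of $N$ along $\Sg$. The double of
$P\x[-1,1]$ is $P\x S^1$, with circle class $\pm z$. The double of the $j$-th
copy of $T^2\x[0,1]$ is again the product of a pair of pants and a circle, now
with circle class $x_j$. These four pieces meet along acyclic tori, which have
torsion $1$. The product of a pair of pants and a circle of class $g\neq0$ has
torsion $g-1$. So
$\tau(M(\id))\doteq(u'u^{-1}-1)(x_1-1)(x_2-1)(x_3-1)$, as required.
\end{proof}

The next lemma says that the leading term at the trivial character does not see
$\phi$. This is what will control the action of a diffeomorphism on homology.

\begin{lem}\label{lem:lead}
We have $\nu(D_{\id})=1$ and $\nu(D_\phi-D_{\id})\geq2$ for all $\phi\in\cI$.
\end{lem}

\begin{proof}
The first claim is clear. By \eqref{eqn:comm} and \eqref{eqn:pi}, modulo
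boundaries in $N$,
$$\hat m_j=\frac{m_j-1}{x_j-1}\,\hat x_j ,$$
where the coefficient lies in $\cO$. Also $\hat x_3$ is an $\cO$-linear
combination of $\hat x_1$ and $\hat x_2$. So a cycle with coefficients in $\cO$
is homologous in $N$ to a cycle $a\hat x_1+b\hat x_2$ with $a,b\in\cO$, and this
cycle is $a(1-x_2)^{-1}p$. Therefore $\nu(\ell(v))\geq-1$ for all $v\in\cL$.

Since $p_\pm$ are classes of commutators, \eqref{eqn:comm} gives $q\in\fm\cL$. By
proposition~\ref{prop:magnus}(2), $(r(\phi)-1)q\in\fm^3\cL$. Applying $\ell$
proves the lemma.
\end{proof}

\section{Proof of Theorems}

\noindent{\em Proof of Theorem~\ref{thm:main1}.}

On the six boundary tori of $M(\phi)$ take the curves
$$f_j=m_j\subset T_j,\qquad f_{j+3}=m'_j+x_j\subset T'_j,\qquad j=1,2,3 .$$
For $1\leq j\leq6$, glue $E(j+2)^o$ to the corresponding boundary three-torus of
$N\x S^1$ or $N'\x S^1$, compatibly with the orientations and so that a fibre
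goes to $f_j\x S^1$. This gives two manifolds with boundary $\Sg\x S^1$,
\begin{align*}
X_1^o&=(N\x S^1)\cup E(3)^o\cup E(4)^o\cup E(5)^o,\\
X_2^o&=(N'\x S^1)\cup E(6)^o\cup E(7)^o\cup E(8)^o .
\end{align*}
Put $X_i=X_i^o\cup(\Sg\x D^2)$ and $\Sg_i=\Sg\x\{0\}$.

By~\eqref{eqn:pi}, $\pi_1(N\x S^1)$ is generated by the groups of the three-tori
$T_j\x S^1$. These die in the simply connected pieces $E(n)^o$, so $X_i^o$ is
simply connected. In particular the meridian of $\Sg_i$ bounds in $X_i^o$, so
some class meets $\Sg_i$ once and $(X_i,\Sg_i)$ is permissible.

The sum $X(\phi)$ is the union of $M(\phi)\x S^1$ and the six pieces $E(n)^o$.
It is simply connected, with Euler characteristic $12\cdot33$ and signature
$-8\cdot33$. By Rochlin's theorem its intersection form is odd, and by
Freedman's theorem~\cite{Fr} it is homeomorphic to $E(33)$.

The map $H_2(\partial E(n)^o;\ZZ)\to H_2(E(n)^o;\ZZ)$ is injective, because
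$H_3(E(n)^o,\partial;\ZZ)=H^1(E(n)^o;\ZZ)=0$. By Mayer--Vietoris,
$H_2(M(\phi)\x S^1;\ZZ)$ injects in $H_2(X(\phi);\ZZ)$. Hence $\iota$ is
injective, and we use it to regard $G_\QQ=G\otimes\QQ$ as a subspace of
$H_2(X(\phi);\QQ)$. It is isotropic, since curves in $M(\phi)$ can be made
disjoint. Proposition~\ref{prop:SW}(1) and lemma~\ref{lem:alex} give
\begin{equation}\label{eqn:SW}
\SW_{X(\phi)}\doteq D_\phi^{(2)}\;\prod_{j=1}^3(e^{2x_j}-1)\;
\prod_{j=1}^6(e^{f_j}-e^{-f_j})^{j+1},
\end{equation}
where $D_\phi^{(2)}$ is the result of substituting $e^{2g}$ for each $g\in G$ in
$D_\phi$. Since the set of basic classes is symmetric about the origin, they all
lie in $G_\QQ$.

Suppose $X(\phi)=A\# B$. As $\SW_{X(\phi)}\neq0$, one summand, say $B$, is
negative definite. If $b_2(B)>0$, Donaldson's diagonalisation theorem and the
blow-up formula (see~\cite{KMT}) give two basic classes whose difference has
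square $-4$. This is impossible because $G_\QQ$ is isotropic. So $B$ is a
homotopy sphere, and (1) is proved.

To prove (2), expand the exponentials in $\SW_{X(\phi)}$ as formal series in the
symmetric algebra of $H_2(X(\phi);\QQ)$. By \eqref{eqn:SW} and
lemma~\ref{lem:lead}, the term of lowest degree is $\pm2^{31}\Lambda$, where
$$\Lambda=z\,x_1x_2x_3\,f_1^2f_2^3f_3^4f_4^5f_5^6f_6^7\in
\mathrm{Sym}^{31}(G_\QQ)$$
is independent of $\phi$.

\begin{lem}\label{lem:rigid}
The classes $f_1,\dots,f_6$ are a basis of $G_\QQ$. The only linear
automorphisms of $G_\QQ$ which send $\Lambda$ to $\pm\Lambda$ are $\pm1$.
\end{lem}

\begin{proof}
Put $d_j=f_{j+3}-f_j=z+x_j$. As $x_1+x_2+x_3=0$ in $G$,
\begin{equation}\label{eqn:lines}
3z=d_1+d_2+d_3,\qquad 3x_j=3d_j-(d_1+d_2+d_3).
\end{equation}
So the span of the $f_j$ contains $z$, the $x_j$ and the $m_j$, and they form a
basis. In this basis each of $z,x_1,x_2,x_3$ has six non-zero coordinates, and
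the ten linear factors of $\Lambda$ are pairwise non-proportional.

Suppose $A\Lambda=\pm\Lambda$. By unique factorisation, $A$ permutes the lines of
these factors and preserves their multiplicities. So $A$ is diagonal in the basis
$f_j$, and permutes the lines of $z,x_1,x_2,x_3$. Some power of $A$ preserves
the line of $z$, and is therefore a scalar. Thus the diagonal entries of $A$ have
the same absolute value. By~\eqref{eqn:lines}, $z$ is the only one of the four
vectors whose coordinates all have the same absolute value. So $A$ itself
preserves the line of $z$, and is a scalar $a\in\QQ$. Finally $a^{31}=\pm1$.
\end{proof}

Now consider a diffeomorphism $X(\phi)\to X(\psi)$. It preserves the orientation,
as the signature is not zero. So it takes $\SW_{X(\phi)}$ to $\pm\SW_{X(\psi)}$,
and $\Lambda$ to $\pm\Lambda$. It then maps $G_\QQ$, which is the span of the
linear factors of $\Lambda$, to $G_\QQ$. By lemma~\ref{lem:rigid} it acts there
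as $\pm1$. Using the symmetry $K\mapsto-K$ if necessary, we get
$\SW_{X(\phi)}=\pm\SW_{X(\psi)}$ in $\ZZ[G_\QQ]$. Cancelling the common factors
in~\eqref{eqn:SW},
$$D_\phi=\pm g\,D_\psi\qquad\text{for some }g\in G.$$
An invertible matrix has no zero row or column. So by~\eqref{eqn:D}, the
exponents of $u$ which occur in $D_\phi$ are exactly $0$ and $1$. The same holds
for $u'$, and for $D_\psi$. Hence $g\in H$, and comparing coefficients gives
$r(\phi)=\pm g\,r(\psi)$. Taking determinants, $g$ is trivial. The sign is $+$,
because $D_\phi$ and $D_\psi$ have the same leading term by
lemma~\ref{lem:lead}. So $r(\phi)=r(\psi)$. \qed

\medskip
\noindent{\em Proof of Proposition~\ref{prop:odd}.}

As the twists $t_c$ generate $\cI$, it is enough to compare $X=X(\psi)$ with
$X'=X(\psi t_c)$. Let $C\subset\Sg$ be an open annulus supporting $t_c$, and let
$Z$ be obtained by gluing $X_1^o$ and $X_2^o$ only along $(\Sg-C)\x S^1$. Then
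$Z$ is a codimension zero submanifold of both $X$ and $X'$. Since $c$ separates,
$H_1((\Sg-C)\x S^1;\ZZ)$ maps onto $H_1(\Sg\x S^1;\ZZ)$. Comparing
Mayer--Vietoris sequences, $H_2(Z;\ZZ)$ maps onto $H_2(X;\ZZ)$ and onto
$H_2(X';\ZZ)$. So modulo torsion both groups are the quotient of $H_2(Z;\ZZ)$ by
the radical of its intersection form. This is the isometry.

By \cite[Theorem 10]{Mu}, $X$ is of simple type and, for $w$ odd on $\Sg$,
$$\DD^w_X(e^{tD})=e^{t^2D^2/2}\,\Psi(tD_1,tD_2).$$
Here $D_i$ is obtained, linearly in $D$, by capping off the part of $D$ lying in
$X_i^o$ inside a fixed closed manifold $\tilde X_i\supset X_i^o$. The function
$\Psi$ is built from the Donaldson series of $\tilde X_1$ and $\tilde X_2$, with
$w$ capped off in the same way, and does not involve the gluing. Represent a
basis of $H_2(X;\QQ)$ and the dual of $w$ by cycles in $Z$, and let $w'$ be dual
to the latter cycle in $X'$. The same cappings then serve for $X$ and $X'$. So
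the two series agree, up to the sign coming from the homology orientations. \qed

\medskip
\noindent{\em Proof of Theorem~\ref{thm:main2}.}

Choose $\rho:\pi_1(\Sg)\to\ZZ/3$ which is non-trivial on both sides of $c$, and
let $\tilde\Sg$ be the corresponding cover. Each side has connected preimage, so
the three lifts $c_1,c_2,c_3$ of $c$ are non-separating. There are standard
generators of $\pi_1(\Sg)$ (unrelated to $c$) such that $\rho$ vanishes on
$a_1,a_2,b_2$. These three curves and a simple closed curve in the class
$a_1+3b_1$ normally generate $\ker\rho$, so their lifts generate
$H_1(\tilde\Sg;\ZZ)$. Hence there is a non-separating simple closed curve
$\gamma$ in $\ker\rho$ with a lift $\tilde\gamma$ such that
$\tilde\gamma\cdot c_1\neq0$. The twist $t_c$ lifts to the product of the twists
along the $c_i$. So $t_c^n(\gamma)$ has a lift in the class
\begin{equation}\label{eqn:orbit}
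\tilde\gamma+nv,\qquad v=\pm\sum_i(\tilde\gamma\cdot c_i)\,c_i .
\end{equation}
Since $\tilde\gamma\cdot v=\pm\sum(\tilde\gamma\cdot c_i)^2\neq0$, the classes
$\tilde\gamma$ and $v$ are linearly independent.

There is a genus $2$ Lefschetz fibration $Y\to S^2$ with a section and with
$\pi_1(Y)=\ZZ/3$ (see~\cite{Ko}). We parametrise a regular fibre so that
$\pi_1(\Sg)\to\pi_1(Y)$ is $\rho$. The manifold $Y$ is symplectic with symplectic
fibres, and $b_1(Y)=0$, so $b^+(Y)$ is odd. The section shows that the meridian
$\mu$ of the fibre bounds a disc in its exterior $Y^o$, so $\pi_1(Y^o)=\ZZ/3$.

Let $X_1^o$ be the result of knot surgery with the trefoil along the tori
$\gamma\x\mu$ and $t_c(\gamma)\x\mu$, placed at different levels of a collar of
$\partial Y^o$. Let $X_2^o$ be the result of the same surgery along
$\gamma\x\mu$ alone. In each case the meridian of the knot is glued to $\mu$.
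Now $\mu$ is null-homotopic away from the tori, so the knot groups die, and with
them the meridians of the tori. Thus $\pi_1(X_i^o)=\ZZ/3$. Knot surgery does not
change the homology or the intersection form. So the manifolds
$X_i=X_i^o\cup(\Sg\x D^2)$ give permissible pairs with $b_1=0$ and $b^+$ odd.

Since $t_c$ preserves $\rho$, we have $\pi_1(X(t_c^n))=\ZZ/3$. By
proposition~\ref{prop:odd} the intersection form does not depend on $n$. Closed
oriented smooth four-manifolds with the same cyclic fundamental group of odd
order and the same intersection form are homeomorphic~\cite{HK}. So all the
$X(t_c^n)$ are homeomorphic.

Let $W_n$ be the sum of two copies of $Y$ with gluing $t_c^n$. It is
symplectic~\cite{Go1}, and $X(t_c^n)$ is obtained from it by knot surgery along
the three Lagrangian tori $\gamma\x\mu$, $t_c(\gamma)\x\mu$ and
$t_c^n(\gamma)\x\mu$ in the neck. As $H^1(Y^o;\ZZ)=0$, the second homology of the
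neck injects in that of $W_n$, so these tori are non-zero in rational homology.
They become symplectic after a small perturbation of the
form~\cite[Lemma 1.6]{Go1}. The trefoil is fibred, so $X(t_c^n)$ is
symplectic~\cite{FS1}.

Now pass to the universal covers $\tilde W_n$ of $W_n$ and $U_n$ of $X(t_c^n)$.
The manifold $\tilde W_n$ is symplectic, and is the union of two simply connected
pieces along $\tilde\Sg\x S^1$. As before, $H_2(\tilde\Sg\x S^1;\ZZ)$ injects in
its homology, and in particular $b^+(\tilde W_n)>1$. The manifold $U_n$ is
obtained from it by knot surgery along the nine lifts of the three tori, which
are all non-zero in homology. By proposition~\ref{prop:SW}(2) and (3),
$$\SW_{U_n}=\pm\SW_{\tilde W_n}\prod_T(e^{2T}-1+e^{-2T})\neq0,$$
where $T$ runs over these lifts. Let $S_n$ be the set of non-zero
$h\in H_2(U_n;\ZZ)$ such that $e^{2h}-1+e^{-2h}$ divides $\SW_{U_n}$. It is
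finite, because for such $h$ the Newton polytope of $\SW_{U_n}$ contains a
translate of the segment $[-2h,2h]$. Hence the set
$$R_n=\{k\in\ZZ \mid (1-k)h+kh'\in S_n\text{ for some linearly independent }
h,h'\in S_n\}$$
is finite too, and it depends only on the oriented diffeomorphism type of
$X(t_c^n)$. By~\eqref{eqn:orbit}, $S_n$ contains the classes
$(\tilde\gamma+kv)\x\mu$ for $k=0,1,n$. So $n\in R_n$. Therefore each oriented
diffeomorphism type, and so each diffeomorphism type, occurs for only finitely
many $n$. \qed

\end{document}
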